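\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\mypar}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\slope}{\mathrm{slope}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\gap}{\mathrm{gap}}

\title{The Largest Convex Polygon in a Cartesian Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically how many points in convex position are guaranteed in a Cartesian product of two sets of $n$ real numbers. The answer is $(2+o(1))\log n$, whether or not two of the points may share a coordinate. Previously it was known only to lie between $(1-o(1))\log n$ and $(4+o(1))\log n$. For a product of $d$ sets the answer is known to be $\Theta(\log^{d-1}n)$, with a constant factor between $d^{-(1+o(1))d}$ and $2^{(1+o(1))d^2}$. We show that this factor is at most $2(d-1)!$ and at least $(cd/\log^2 d)^d$ for an absolute constant $c>0$. Hence it grows as $d^{(1+o(1))d}$.
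\end{abstract}

\section{Introduction}

How many vertices can a convex polygon have if its coordinates must come from two prescribed lists of $n$ real numbers? De Carufel, Dumitrescu, Meulemans, Ophelders, Pennarun, T\'oth, and Verdonschot~\cite{DDM} raised this question, and we use their terminology. A \emph{grid} is a Cartesian product of finite sets of reals. A planar grid \emph{supports} a polygon if the vertices are grid points with pairwise distinct $x$-coordinates and pairwise distinct $y$-coordinates.

Let $g_d(n)$ be the largest number of points in convex position that can be found in every $n\times\dots\times n$ grid in $\RR^d$. Let $\bar g(n)$ be the largest size of a supported convex polygon that can be found in every $n\times n$ grid. The main result of~\cite{DDM} is that $g_d(n)=\Theta(\log^{d-1}n)$ for fixed $d\ge2$.\footnote{Logarithms are binary throughout.} More precisely, their proofs give
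\[
(1-o(1))\log n\le \bar g(n)\le g_2(n)\le 4\lceil\log n\rceil+4
\]
and
\[
\frac{1-o(1)}{2^{d-1}(d-1)!}\le \frac{g_d(n)}{\log^{d-1}n}\le 2^{d^2+d+1}+o(1).
\]
We are not aware of any later improvement.

\mypar{Our results.}
In the plane we improve both bounds until their leading terms meet (Sections~\ref{s:low2} and~\ref{s:up2}).

\begin{theorem}\label{t:plane}
For all sufficiently large $n$,
\[
2\log n-O\big(\sqrt{\log n}\,\log\log n\big)\le \bar g(n)\le g_2(n)\le 2\lceil\log n\rceil+4 .
\]
\end{theorem}

In higher dimensions we show that the constant factor grows roughly like a factorial (Sections~\ref{s:upd} and~\ref{s:lowd}).

\begin{theorem}\label{t:high}
There is an absolute constant $c>0$ such that, for every fixed $d\ge2$ and all sufficiently large $n$,
\[
\Big(\frac{cd}{\log^2 d}\Big)^{d}\le \frac{g_d(n)}{\log^{d-1}n}\le 2(d-1)!+o(1).
\]
\end{theorem}

Both constants in Theorem~\ref{t:high} are $d^{(1+o(1))d}$ as $d\to\infty$. The upper one is exact for $d=2$. We do not determine the exact constant for $d\ge3$ (see Section~\ref{s:con}).

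\mypar{Related work.}
Erd\H os and Szekeres~\cite{ES35,ES60} showed that $N$ points in general position in the plane include $\Omega(\log N)$ in convex position, and that $\log N+O(1)$ cannot be exceeded in general. Suk~\cite{Suk} proved the lower bound $(1-o(1))\log N$. His error term was reduced by Holmsen, Mojarrad, Pach, and Tardos~\cite{HMPT} and by Hu, Shao, and Shen~\cite{HSS}, and a recent preprint~\cite{poly} brings it down to $O(\log\log N)$. A subset of an $n\times n$ grid in general position has at most $2n$ points, so applying these results to such a subset cannot give a leading constant above $1$. Conlon et al.~\cite{CFHMSV} allow $\ell$ collinear points, at the cost of a factor at least linear in $\ell$ in the number of points required; in a grid $\ell=n$.

For $d\ge3$, Valtr~\cite{Valtr} and K\'arolyi and Valtr~\cite{KV} constructed $N$-point sets in general position in $\RR^d$ with only $O(\log^{d-1}N)$ points in convex position. Pohoata and Zakharov~\cite{PZ} proved a superlogarithmic lower bound in that setting.

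Our proofs are self-contained, but they build on earlier ideas. Labeling points by lattice paths that record the lengths of caps and cups goes back to Moshkovitz and Shapira~\cite{MS}; see also~\cite{BB,CFHMSV,HSS}. The alternative between joining chains from two neighboring regions and joining chains from many regions is due to Suk~\cite{Suk}; see also~\cite{HMPT}. Our upper bounds combine the rapidly growing digit expansions and the recursion on the last coordinate from~\cite{DDM} with the extremal sets of Erd\H os and Szekeres~\cite{ES35,ES60}. Nested intervals are used to find rapidly growing subsequences in~\cite{BM,DDM}.

\mypar{Definitions.}
A finite set is in \emph{convex position} if each of its points is a vertex of its convex hull. The coordinates of $p\in\RR^2$ are $x(p)$ and $y(p)$. A segment is \emph{increasing} (resp., \emph{decreasing}) if its slope is finite and positive (resp., negative). A \emph{cap} (resp., \emph{cup}) is a polygonal path with strictly increasing $x$-coordinates whose slopes strictly decrease (resp., increase). Its \emph{length} is the number of edges. A single point is both a cap and a cup of length $0$. A cap or cup is increasing (resp., decreasing) if all its edges are, and then it has a \emph{lower end} and an \emph{upper end}.

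\section{Extremal bounds for convex position in grids}

\subsection{Lower bounds in the plane}\label{s:low2}

The factor $2$ comes from using a grid twice, once for increasing edges and once for decreasing edges. We first show that four chains of increasing edges at an average grid point have total length about $\log n$. By symmetry, the same holds for decreasing edges. The eight chains pair up into the top, bottom, left, and right parts of a polygon. We then take these parts from four subgrids arranged in a diamond, and average over the position of the diamond.

In the next lemma the increasing segments are divided arbitrarily into three classes, called \emph{flat}, \emph{medium}, and \emph{steep}. A cap or cup belongs to a class if all its edges do.

\begin{lemma}\label{l:label}
Let $G$ be an $m\times m$ grid whose increasing segments are classified in this way. Suppose that all increasing caps and cups in $G$ have length at most $k$, where $k\ge2$, and that all medium cups have length at most $u\le k$. For $q\in G$, let $\lambda(q)$ be the sum of the maximum lengths of
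\begin{itemize}
\item a flat cap with upper end $q$ and a flat cup with lower end $q$;
\item a steep cap with lower end $q$ and a steep cup with upper end $q$.
\end{itemize}
Then the average of $\lambda$ over $G$ is at least $\log m-\log\binom{k+u}{u}-O(\log k)$.
\end{lemma}

\begin{proof}
Let $E$ be a set of increasing segments of $G$. For $q\in G$ and $s>0$, let $\alpha_q(s)$ be the maximum length of a cap with upper end $q$ whose edges lie in $E$ and have slopes greater than $s$. Define $\beta_q(s)$ in the same way for cups with lower end $q$. We write $\alpha_q(s^-)$ and $\beta_q(s^-)$ for the values obtained when slope $s$ is also allowed.

Let $s$ decrease from $\infty$ to $0$. Write a letter $\mathsf A$ for each unit increase of $\alpha_q$, and a letter $\mathsf B$ for each unit increase of $\beta_q$. If both increase at the same $s$, write the letters $\mathsf A$ first. This produces a word $\omega_E(q)$. Call $s$ \emph{critical} for $q$ if some letter is written at $s$. There are at most $2k$ critical values.

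\begin{claim}\label{c:crit}
If $pq\in E$ has lower end $p$ and $\omega_E(p)=\omega_E(q)$, then $s=\slope(pq)$ is critical for $p$.
\end{claim}

Extending a cap or a cup by the edge $pq$ gives $\alpha_q(s^-)>\alpha_p(s)$ and $\beta_p(s^-)>\beta_q(s)$. Suppose that $s$ is not critical for $p$, and let $U$ be the word written for $p$ up to $s$. Let $V$ and $V'$ be the words written for $q$ just before and just after $s$. All three are prefixes of one word. Moreover, $U$ has more letters $\mathsf B$ than $V$, and $V'$ has more letters $\mathsf A$ than $U$. So a $\mathsf B$ precedes an $\mathsf A$ among the letters written for $q$ at $s$. This contradicts our rule and proves Claim~\ref{c:crit}.

Apply this construction to the flat segments and to the medium segments. Apply it also to the steep segments after exchanging the coordinate axes; the exchange swaps increasing caps with increasing cups, and preserves lower and upper ends. The three resulting words form the \emph{label} of $q$. The flat and steep words have total length $\lambda(q)$. The medium word has at most $k$ letters $\mathsf A$ and at most $u$ letters $\mathsf B$.

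Let $S$ be the set of points with a given label. By Claim~\ref{c:crit}, for each $p\in S$ there are at most $6k$ lines of positive slope through $p$ that cover all points of $S$ strictly above and to the right of $p$. Discard the leftmost point of $S$ in each row. For every remaining point $p$, there is a point $p'\in S$ to its left in the same row. A point of $S$ strictly above and to the right of $p$ lies both on one of the lines of $p$ and on one of the lines of $p'$. No line of positive slope contains both $p$ and $p'$, so there are at most $36k^2$ such points. Since $G$ is the union of $2m-1$ increasing diagonals,
\[
|S|\le m+(2m-1)(36k^2+1)=O(k^2m).
\]

The number of labels with $\lambda=\ell$ is at most $(\ell+1)2^\ell(k+1)^2\binom{k+u}{u}$, and $\ell\le4k$. Therefore
\[
\frac1{m^2}\sum_{q\in G}2^{-\lambda(q)}\le \frac{O(k^6)}{m}\binom{k+u}{u},
\]
and the lemma follows from Jensen's inequality.
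\end{proof}

Next we choose large blocks in the two factors so that the distances between blocks vary much more in one factor than in the other.

\begin{lemma}\label{l:blocks}
Let $M\ge2$, let $N=2(2M)^{12M}$, and let $X,Y\subset\RR$ have $n\ge N$ elements each. After possibly exchanging $X$ and $Y$, and reflecting and translating $Y$, there are reals $a_1<\dots<a_{2M}$ and $0<b_1<\dots<b_{2M}$, together with $w>0$ and $\Delta\ge3$, such that
\[
a_{i+1}-a_i\ge w,\qquad a_{2M}-a_1\le\Delta w,\qquad b_{j+1}\ge4\Delta b_j,
\]
and each of the sets $X_i=X\cap[a_{2i-1},a_{2i}]$ and $Y_j=Y\cap[b_{2j-1},b_{2j}]$ has at least $\lfloor n/N\rfloor$ elements.
\end{lemma}

\begin{proof}
In each of $X$ and $Y$, mark the elements of ranks $\lfloor n/N\rfloor i$ for $i=1,\dots,N$. We choose the $a_i$ and $b_j$ among the marked elements, which guarantees the last condition. The \emph{spread} of a finite set of reals is its diameter divided by the least distance between two of its elements. Let $\Delta\ge2M-1$ be the least spread of $2M$ marked elements of $X$ or of $2M$ marked elements of $Y$. We may assume that it is attained in $X$, which provides the $a_i$ and $w$.

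Let $R$ be a set of at least $2Ms$ marked elements of $Y$. Its elements of ranks $s,2s,\dots,2Ms$ have spread at least $\Delta$. Hence $R$ has a subset with at least $s$ elements and diameter at most $\diam(R)/\Delta$. By iteration we obtain sets $R_0\supset\dots\supset R_{12M}$ of marked elements with $|R_{12M}|\ge2$ and $\diam(R_{i+1})\le\diam(R_i)/\Delta$.

Translate a point of $R_{12M}$ to $0$, and let $c_i\in R_i$ have the largest absolute value. Then $\diam(R_i)/2\le|c_i|\le\diam(R_i)$, so $|c_i|\ge\frac12\Delta^3|c_{i+3}|\ge4\Delta|c_{i+3}|$. At least $2M$ of the numbers $c_0,c_3,\dots,c_{12M}$ have the same sign, and these provide the $b_j$.
\end{proof}

\begin{lemma}\label{l:low2}
Every $n\times n$ grid supports a convex polygon with $2\log n-O(\sqrt{\log n}\,\log\log n)$ vertices.
\end{lemma}

\begin{proof}
Let $n$ be large, and let $k$ be the maximum size of a supported convex polygon. We may assume that $k\le2\log n$. Apply Lemma~\ref{l:blocks} with $M=\lceil\sqrt{\log n}\,\rceil$. Put $m=\lfloor n/(2MN)\rfloor$, so that $\log m=\log n-O(M\log M)$. For $1\le i,j\le M$, choose sets $X_{ij}\subset X_i$ and $Y_{ij}\subset Y_j$ of size $2m-1$, with the $X_{ij}$ pairwise disjoint and the $Y_{ij}$ pairwise disjoint. The \emph{cells} $C_{ij}=X_{ij}\times Y_{ij}$ then share no row or column. A cell is \emph{interior} if $3\le i,j\le M-2$.

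Put $\theta_j=b_{2j}/w$. Suppose that $r\in C_{ij}$ and $r'\in C_{i'j'}$ with $i<i'$ and $j<j'$. Then $x(r')-x(r)$ lies between $w$ and $\Delta w$, and $(4\Delta-1)b_{2j'-2}\le y(r')-y(r)<b_{2j'}$. Hence
\begin{equation}\label{e:slope}
\theta_{j'-1}<\slope(rr')<\theta_{j'}.
\end{equation}

Consider an increasing segment in an interior cell $C_{ij}$, and let its line meet the $x$-axis at $x_0$. We call the segment \emph{flat} if $x_0\le a_{2i-4}$. Otherwise it is \emph{steep} if its slope is at least $\theta_{j+1}$, and \emph{medium} if not. The conditions in Lemma~\ref{l:blocks} are invariant under reflection in the $y$-axis. We classify decreasing segments by applying the same rule to the mirror image of the whole configuration. Thus every statement below on increasing segments has a mirror version.

\begin{claim}\label{c:join}
Let $pq$ be an increasing segment with lower end $p$ in an interior cell $C_{ij}$.
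\begin{enumerate}
\item[(a)] If $pq$ is flat, then $\slope(pq)<\min\{\slope(rp),\slope(qr')\}$ for all $r\in C_{i-1,j-1}$ and $r'\in C_{i+1,j+1}$.
\item[(b)] If $pq$ is steep, then $\slope(pq)>\max\{\slope(rp),\slope(qr')\}$ for all such $r$ and $r'$.
\item[(c)] If $pq$ is medium, then $\slope(rp)<\slope(pq)<\slope(qr')$ for all $r\in C_{i-2,j-2}$ and $r'\in C_{i+2,j+2}$.
\end{enumerate}
\end{claim}

We use the identity $\slope(pq)=y(p)/(x(p)-x_0)$. In case~(a), it gives $\slope(pq)\le\theta_j<\slope(qr')$. Put $D=x(p)-x(r)$. Then $D+w\le x(p)-a_{2i-4}\le\Delta w$ and $y(r)\le y(p)/(4\Delta)$, so
\[
\slope(pq)\le\frac{y(p)}{D+w}\le\Big(1-\frac1\Delta\Big)\frac{y(p)}{D}<\slope(rp).
\]
Part~(b) and the second inequality in~(c) follow from~\eqref{e:slope}. The first inequality in~(c) holds because $x(r)\le a_{2i-4}<x_0$ and $y(r)>0$. This proves Claim~\ref{c:join}.

Let $u^+_{ij}$ and $u^-_{ij}$ be the maximum lengths of an increasing and of a decreasing medium cup in $C_{ij}$. The interior cells split into at most $4M$ progressions of the form $C_{ij},C_{i+2,j+2},\dots$. Take a longest increasing medium cup in each cell of a progression, and join these cups in order. The result is an increasing cup: use Claim~\ref{c:join}(c), or~\eqref{e:slope} where a cup is a single point. Its vertices are in convex position and have distinct coordinates, so its length is at most $k$. Together with the mirror argument, this yields
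\begin{equation}\label{e:medium}
\sum_{C_{ij}\text{ interior}}(u^+_{ij}+u^-_{ij})\le8Mk.
\end{equation}

A \emph{piece} in a cell consists of an increasing and a decreasing chain with a common end $q$, called the \emph{apex}. We require that no two of its vertices share a coordinate. There are four types:
\begin{itemize}
\item a \emph{top} piece consists of two flat caps with upper end $q$;
\item a \emph{bottom} piece consists of two flat cups with lower end $q$;
\item a \emph{left} piece consists of an increasing steep cap with lower end $q$ and a decreasing steep cup with upper end $q$;
\item a \emph{right} piece consists of an increasing steep cup with upper end $q$ and a decreasing steep cap with lower end $q$.
\end{itemize}
Let $T_{ij},B_{ij},L_{ij},R_{ij}$ be the maximum numbers of edges in pieces of these types in $C_{ij}$.

\begin{claim}\label{c:pieces}
For every interior cell,
\[
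T_{ij}+B_{ij}+L_{ij}+R_{ij}\ge2\log m-(u^+_{ij}+u^-_{ij})\log M-O(k/M+\log k).
\]
\end{claim}

Choose independent uniformly random partitions $X_{ij}=\{x\}\cup X^+\cup X^-$ and $Y_{ij}=\{y\}\cup Y^+\cup Y^-$ with $|X^\pm|=|Y^\pm|=m-1$. Put $q=(x,y)$ and $G^\pm=(X^\pm\cup\{x\})\times(Y^\pm\cup\{y\})$. Conditioned on $G^+$, the point $q$ is uniform in $G^+$, and the same holds for $G^-$. Apply Lemma~\ref{l:label} to $G^+$ and to the mirror image of $G^-$. By linearity of expectation, for some outcome the four increasing chains in $G^+$ and the four decreasing chains in $G^-$ have total length at least
\[
2\log m-\log\binom{k+u^+_{ij}}{k}-\log\binom{k+u^-_{ij}}{k}-O(\log k).
\]
The grids $G^+$ and $G^-$ share only the row and the column of $q$. So these eight chains pair up into one piece of each type. Finally, the binomial theorem gives $\binom{k+u}{k}M^{-u}(1-1/M)^k\le1$, whence $\log\binom{k+u}{k}\le u\log M+O(k/M)$. This proves Claim~\ref{c:pieces}.

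Now let $4\le i,j\le M-3$. Take longest top, bottom, left, and right pieces in $C_{i,j+1}$, $C_{i,j-1}$, $C_{i-1,j}$, and $C_{i+1,j}$, respectively, and let $q_T,q_B,q_L,q_R$ be their apices. Join the upper end of the increasing cap of the left piece to the lower end of the increasing cap of the top piece. By Claim~\ref{c:join}(a) and~(b), we get an increasing cap from $q_L$ to $q_T$. In the same way, the increasing cups of the bottom and right pieces join into an increasing cup from $q_B$ to $q_R$. The mirror argument gives a decreasing cap from $q_T$ to $q_R$ and a decreasing cup from $q_L$ to $q_B$.

These four chains form a convex polygon. It is supported, since different cells share no coordinates. Hence
\[
T_{i,j+1}+B_{i,j-1}+L_{i-1,j}+R_{i+1,j}\le k.
\]
Sum this inequality over all $4\le i,j\le M-3$. Each cell with both indices in $\{5,\dots,M-4\}$ occurs in all four roles. By Claim~\ref{c:pieces} and~\eqref{e:medium},
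\[
(M-6)^2k\ge(M-8)^2\big(2\log m-O(k/M+\log k)\big)-8Mk\log M.
\]
Since $k\le2\log n$, we conclude that $k\ge2\log n-O\big(M\log M+(\log n)(\log M)/M\big)$, as required.
\end{proof}

\subsection{Upper bounds in the plane}\label{s:up2}

In~\cite{DDM}, the $y$-coordinates are the numbers with digits $0$ and $1$ in a large base. We save a factor of $2$ by first sorting the digit strings according to their number of zeros. This is a one-dimensional version of the construction in~\cite{ES60}.

\begin{lemma}\label{l:up2}
For every $n\ge2$, some $n\times n$ grid has at most $2\lceil\log n\rceil+4$ points in convex position.
\end{lemma}

\begin{proof}
Put $r=\lceil\log n\rceil$, $K=4n$, and $X=\{1,\dots,n\}$. For a word $\omega\in\{0,1\}^r$ with $z(\omega)$ zeros, consider the number $z(\omega)K^r+\sum_{t=0}^{r-1}\omega_tK^t$. Let $Y$ consist of any $n$ of these numbers. The \emph{level} of a nonhorizontal segment is the highest position at which the base-$K$ digits of its two $y$-coordinates differ. A segment of level $t$ has height greater than $K^t/2$, and less than $2K^t$ if $t<r$. So the heights of segments of different levels differ by a factor greater than $n$.

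A convex polygon has at most two horizontal edges, and its other edges form a left and a right side. By symmetry it suffices to show that the left side has at most $r+1$ edges. Traverse this side upwards, and suppose that the words at its first and last vertices have $i$ and $j$ zeros, respectively. At most $j-i$ of its edges have level $r$.

The side consists of edges going left, at most one vertical edge, and edges going right, in this order. Along the edges going left, the ratio of height to width increases. All widths lie in $[1,n]$, so the level never drops. An edge of level $t<r$ changes digit $t$ from $0$ to $1$ and preserves all higher digits. In particular, two consecutive edges cannot both have level $t$. Hence the left-going edges of level below $r$ come first and have strictly increasing levels. Each of these levels is the position of a zero in the first word, so there are at most $i$ such edges.

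Symmetrically, the right-going edges of level below $r$ come last and have strictly decreasing levels. Each of these levels is the position of a one in the last word, so there are at most $r-j$ such edges. The side therefore has at most $(j-i)+i+(r-j)+1=r+1$ edges.
\end{proof}

Lemmas~\ref{l:low2} and~\ref{l:up2} prove Theorem~\ref{t:plane}.

\subsection{Upper bounds in higher dimensions}\label{s:upd}

We now use digit strings with equally many zeros and ones, and count vertices separately for each orthant of normal vectors.

\begin{lemma}\label{l:upd}
For fixed $d\ge2$, we have $g_d(n)\le2(d-1)!\log^{d-1}n+O(\log^{d-2}n\,\log\log n)$.
\end{lemma}

\begin{proof}
Let $a$ be the least integer with $\binom{2a}{a}\ge n$, so that $a=\frac12\log n+O(\log\log n)$. For $e=1,\dots,d$, let
\[
X_e=\Big\{\sum_{t=0}^{2a-1}\omega_tK_e^t:\ \omega\in\{0,1\}^{2a}\text{ has exactly $a$ ones}\Big\},
\]
where the large integers $K_1,\dots,K_d$ are chosen in turn as described below. It suffices to bound the number of points in convex position in $X_1\times\dots\times X_d$.

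A \emph{branch} of $X_e$ is the set of all its elements with a given string of leading digits. Its \emph{weight} is the number of ones among the remaining digits. A branch of weight $b$ with at least two elements splits, according to the next digit, into a lower branch $A$ of weight $b$ and an upper branch $B$ of weight $b-1$. The ratio $\diam(A)/\mathrm{dist}(A,B)$ is $O(1/K_e)$.

Suppose that $X_1,\dots,X_{e-1}$ have been chosen, and let $D$ bound their diameters. Let $Q$ be a subset of a product of some of these sets, and let $p\in Q$. Define
\[
\mu(Q,p)=\min_v\max_{r\in Q}v\cdot(r-p)\ge0,
\]
where $v$ ranges over the nonnegative vectors with coordinate sum $1$. There are finitely many pairs $(Q,p)$, so for some $\varepsilon>0$ the inequality $\mu(Q,p)<\varepsilon$ implies $\mu(Q,p)=0$. Choose $K_e$ so large that $D\cdot\diam(A)/\mathrm{dist}(A,B)<\varepsilon$ for all splits in $X_e$.

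Call a point of a finite set $P$ \emph{positive} if it maximizes over $P$, not necessarily uniquely, a linear function whose coefficients are all positive. Let $N_k(b)$ be the maximum number of positive points in a set $P\subset\prod_{i\in I}X_i$, where $|I|=k$ and the last coordinates of $P$ lie in a branch of weight at most $b$. Clearly $N_1(b)=1$, and $N_k(0)\le N_{k-1}(a)$ for $k\ge2$.

\begin{claim}\label{c:rec}
For $k\ge2$ and $1\le b\le a$,
\[
N_k(b)\le N_k(b-1)+\sum_{i=1}^{k-1}\binom{k-1}{i}N_i(a)\,N_{k-i}(b).
\]
\end{claim}

Let $e=\max I$, and consider the smallest branch containing the last coordinates of $P$. If it is a single point, then $P$ has at most $N_{k-1}(a)$ positive points, which is the term $i=k-1$. Otherwise it splits into $A$ and $B$, and both are used by $P$. At most $N_k(b-1)$ positive points have their last coordinate in $B$.

Let $p$ be a positive point with $p_e\in A$. Denote the deletion of the last coordinate by a prime. Let $(v,\eta)$ be a positive coefficient vector maximized at $p$, scaled so that $v$ has coordinate sum $1$. Comparing $p$ with a point whose last coordinate is in $B$ gives $\eta\cdot\mathrm{dist}(A,B)\le D$. Consequently, every $r\in P$ satisfies
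\[
v\cdot(r'-p')\le\eta(p_e-r_e)\le\eta\cdot\diam(A)<\varepsilon .
\]
Thus $\mu(P',p')=0$. In other words, $p'$ maximizes over $P'$ a nonzero linear function with nonnegative coefficients.

Let $S\subseteq I\setminus\{e\}$ be the support of this function, and let $i=|S|$. The projection of $p$ to the coordinates in $S$ is a positive point of the corresponding projection of $P$. So it has at most $N_i(a)$ possible values. Given this value, $p$ is a positive point of the fiber of $P$ over it, viewed in the remaining $k-i$ coordinates. This leaves at most $N_{k-i}(b)$ possibilities. Summation over $S$ proves Claim~\ref{c:rec}.

To solve the recurrence, put $f_0(b)=1$ and $f_j(b)=b(b+a)\cdots(b+(j-1)a)$. Then $f_j(a)=j!\,a^j$ and $\sum_jf_j(b)z^j/j!=(1-az)^{-b/a}$. Differentiation with respect to $b$ multiplies this series by $\sum_{i\ge1}a^{i-1}z^i/i$. Comparing coefficients, we get
\[
f_{k-1}'(b)=\sum_{i=1}^{k-1}\binom{k-1}{i}f_{i-1}(a)\,f_{k-1-i}(b).
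\]
We show by induction on $k$ that $N_k(b)\le f_{k-1}(b)+O(a^{k-2})$ for $0\le b\le a$. This holds for $k=1$. For $k\ge2$, Claim~\ref{c:rec} and the induction hypothesis give $N_k(b)-N_k(b-1)\le f'_{k-1}(b)+O(a^{k-3})$. Summing over $b$ and using $N_k(0)=O(a^{k-2})$ completes the induction.

Every vertex of a polytope maximizes a linear function with no zero coefficient, and each $X_e$ is symmetric about its midpoint. Hence a subset of the grid in convex position has at most
\[
2^dN_d(a)\le2^d(d-1)!\,a^{d-1}+O(a^{d-2})
\]
points. Substituting the value of $a$ proves the lemma.
\end{proof}

\subsection{Lower bounds in higher dimensions}\label{s:lowd}

The construction in~\cite{DDM} takes one convex sequence from each factor. We instead take binary trees from about $d/\log d$ factors, and walk down these trees one after another. Each of the other coordinates is attached at some step of the walk, and it may choose any of the trees. These choices produce the factor $d^{(1-o(1))d}$.

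Fix $d\ge2$ and put $\rho=10d$. A sequence $v(1)<v(2)<\cdots$ is \emph{lacunary} if $v(t)-v(1)\le(v(t+1)-v(t))/\rho$ for all $t$. A \emph{tree} of height $0$ is a single real number. A tree $\tau$ of height $H\ge1$ is the union of two trees of height $H-1$, its \emph{lower child} $A$ and its \emph{upper child} $B$, such that
\[
\gap(\tau):=\min B-\max A>0\qquad\text{and}\qquad\diam(A),\ \diam(B)\le\gap(\tau)/\rho .
\]
In particular, $\diam(\tau)\le2\,\gap(\tau)$. The \emph{nodes} of $\tau$ are $\tau$ and its descendants.

\begin{lemma}\label{l:tree}
Let $Q=32d(\rho+1)^2$ and $n\ge256$. Every set $X$ of $n$ reals contains a tree of height $\lfloor\log n/(2\log Q)\rfloor$ or, after possibly reflecting $X$, a lacunary sequence with at least $d\log n$ terms.
\end{lemma}

\begin{proof}
Put $\eta=1/(16d)$ and $J=2(\rho+1)^2=\eta Q$. We prove the following by induction on $H+\ell$. If $|X|\ge2Q^H(1-\eta)^{-\ell}$, then $X$ contains a tree of height $H$, or a point $o$ and points $z_1,\dots,z_\ell\ne o$ with $|z_i-o|\ge(\rho+1)|z_{i+1}-o|$ for all $i<\ell$.

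The statement is trivial if $H=0$ or $\ell=0$. Otherwise, scale $X$ to diameter $1$ and cut its convex hull into $J$ equal intervals. Call an interval \emph{heavy} if it contains at least $|X|/Q$ points. If two heavy intervals have at least $\rho$ intervals between them, apply induction to both with parameters $(H-1,\ell)$. We obtain either the required points, or two trees whose union is a tree of height $H$.

If no such pair exists, a window of at most $\rho+1$ consecutive intervals contains all heavy intervals, and hence at least $(1-\eta)|X|$ points. Apply induction to this window with parameters $(H,\ell-1)$. If we do not obtain a tree, prepend to the resulting sequence a point of $X$ farthest from $o$. Its distance from $o$ is at least $1/2$, which is at least $\rho+1$ times the length of the window. This completes the induction.

Now take $H=\lfloor\log n/(2\log Q)\rfloor$ and $\ell=2\lceil d\log n\rceil$. Then $2Q^H(1-\eta)^{-\ell}\le2\sqrt n\cdot2^{2\eta\ell}\le4n^{3/4}\le n$. If we obtain points $z_i$, then at least half of them lie on one side of $o$. These form a lacunary sequence, possibly after reflection.
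\end{proof}

\begin{lemma}\label{l:lowd}
There is an absolute constant $c>0$ such that, for fixed $d\ge2$ and large $n$, every $n\times\dots\times n$ grid in $\RR^d$ contains $(cd/\log^2d)^d\log^{d-1}n$ points in convex position.
\end{lemma}

\begin{proof}
Let $H$ be the height in Lemma~\ref{l:tree}. Put $h=\lfloor(H-1)/5\rfloor$ and $m=\lceil d/\log d\rceil\le d$. For large $n$ we have $\lceil\log(m+1)\rceil\le h$ and $mh+1\le d\log n$, and also $h\ge c_0\log n/\log d$ for an absolute constant $c_0\in(0,1)$. We will find
\begin{equation}\label{e:count}
m^{d-m-1}h^{d-1}/d
\end{equation}
points in convex position. This suffices, because $m^{m+1}\le d^{2+d/\log d}=2^dd^2$.

After reflecting some axes and passing to subsets, each factor $X_j$ is a tree of height $H$ or a lacunary sequence with $mh+1$ terms.

Let $\tau$ be a node of height greater than $h$. Follow lower children from $\tau$, and consider the upper children of the first $h+1$ nodes on this path, beginning with $\tau$. Listed from left to right, these are the \emph{rungs} $O_1,\dots,O_{h+1}$ of $\tau$. For $t\le h$, the distance $s(t)=\min O_{t+1}-\max O_t$ is the gap of the parent of $O_{t+1}$. The lower child of this parent has minimum $\min\tau$ and maximum $\max O_t$. Therefore
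\begin{equation}\label{e:rung}
\max O_t-\min\tau\le s(t)/\rho .
\end{equation}
In particular, one point from each rung gives a lacunary sequence with $h+1$ terms.

\mypar{Case 1: fewer than $m$ factors are trees.}
Here a layer as in~\cite{DDM} is large enough. Take lacunary sequences $v_j$ with $mh+1$ terms in $d-m$ factors, and with $h+1$ terms in the other $m$ factors. There are $(mh)^{d-m}h^m$ index vectors $(t_1,\dots,t_d)$ that avoid the last index of every sequence. Their coordinate sums take at most $dmh$ values. So the number of vectors with the most frequent sum is at least~\eqref{e:count}.

For one such vector, let $p=(v_j(t_j))_j$ and $u_j=1/(v_j(t_j+1)-v_j(t_j))$. Any other vector with the same sum has a larger index in some coordinate. The corresponding point $p'$ thus satisfies $u\cdot(p'-p)\ge1-d/\rho>0$. Hence these points are in convex position.

\mypar{Case 2: at least $m$ factors are trees.}
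For a node $\tau$ of height greater than $2h$, let $\sigma(\tau)$ be $\diam(\tau)$ divided by the least diameter of a node $2h$ levels below $\tau$. For a tree $X_j$, let $\sigma_j$ be the minimum of $\sigma(\tau)$ over these nodes. Renumber the coordinates so that $X_1,\dots,X_m$ are the trees with the largest values $\sigma_j$. Put $\sigma=\min_{j\le m}\sigma_j\ge1$. Divide $\{1,\dots,mh\}$ into $m$ consecutive \emph{groups} of size $h$.

\begin{claim}\label{c:ladder}
For each $j>m$, the set $X_j$ contains a sequence $v_j(1)<\dots<v_j(mh+1)$ such that, with $s_j(t)=v_j(t+1)-v_j(t)$, for all $t'<t\le mh$,
\[
v_j(t)-v_j(t')\le\begin{cases}s_j(t)&\text{if $t'$ and $t$ are in the same group,}\\ \sigma s_j(t)&\text{in all cases.}\end{cases}
\]
\end{claim}

This is clear if $X_j$ is a lacunary sequence. Otherwise $X_j$ has a node $\tau$ with $\sigma(\tau)\le\sigma$. Take $m+1$ nodes $\tau_1,\dots,\tau_{m+1}$, from left to right, that lie $\lceil\log(m+1)\rceil$ levels below $\tau$. For the $i$-th group, choose one point in each of the first $h$ rungs of $\tau_i$. Choose the last term in $\tau_{m+1}$. The first bound follows from~\eqref{e:rung}. Moreover, each $s_j(t)$ is at least the gap of a node fewer than $2h$ levels below $\tau$. This gap is at least $\diam(\tau)/\sigma$, which gives the second bound and proves Claim~\ref{c:ladder}.

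For $2\le j\le m$, let $s_j(t)$ denote the distance between rungs $t$ and $t+1$ of $X_j$. A \emph{schedule} consists of numbers $t_2,\dots,t_m\in\{1,\dots,h\}$ and distinct numbers $t_{m+1},\dots,t_d\in\{1,\dots,mh\}$. The number of schedules is $(1-o(1))m^{d-m}h^{d-1}$, which exceeds~\eqref{e:count} for large $n$. Each schedule determines a grid point $p$ and a positive vector $u$ through the following \emph{run} of $m$ stages.

Stage $k$ walks down the tree $X_k$. Stage $1$ starts at the root, with $u_1=1$. For $k\ge2$, stage $k$ starts at rung $t_k$ of $X_k$. The walk first jumps $2h$ levels down to a node of least diameter, with ties broken by a fixed rule. It then proceeds in steps. The \emph{energy} of a step taken at a node $\tau$ is $E=u_k\,\gap(\tau)$. A step either \emph{passes}, moving to the lower child, or \emph{fires} a coordinate $j$, moving to the upper child and setting $u_j=3E/s_j(t_j)$. The steps are as follows.
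\begin{itemize}
\item The first $h$ steps are numbered by the elements of the $k$-th group. If $t_j=t$ for some $j>m$, then step $t$ fires $j$, and we set $p_j=v_j(t_j)$. Otherwise step $t$ passes.
\item If $k<m$, there are $t_{k+1}$ further steps. The last one fires coordinate $k+1$, and the others pass.
\end{itemize}
At the end of the stage, $p_k$ is the minimum of the current node. A rung of $X_k$ has height at least $H-h-1\ge4h$, so all these moves are possible.

Within a stage, the energy drops by a factor of at least $\rho$ at each step. Suppose that the last step of stage $k<m$ has energy $E$. By~\eqref{e:rung} and the jump, the first step of stage $k+1$ is taken at a node of diameter at most $s_{k+1}(t_{k+1})/(\rho\sigma)$. Its energy is thus at most $3E/(\rho\sigma)$. Consequently, if a step has energy $E$ and a later step has energy $E'$, then
\begin{equation}\label{e:energy}
E'\le3E/\rho,\qquad\text{and}\qquad E'\le3E/(\rho\sigma)\ \text{ if the two steps are in different stages.}
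\end{equation}

Let $p$ and $u$ come from one schedule, and let $p'$ come from another. We show that $u\cdot(p'-p)>0$. Consider the first step at which the two runs act differently. Suppose that it belongs to stage $k$ and has energy $E$. The coordinates $1,\dots,k-1$, and the coordinates $j>m$ that were fired earlier, are equal in $p$ and $p'$. We examine the remaining ones.

Suppose first that the run of $p$ passes at this step. Then the other run moves to the upper child, so coordinate $k$ contributes at least $E$ to $u\cdot(p'-p)$. Suppose instead that the run of $p$ fires a coordinate $j$. Both $p_k$ and $p'_k$ lie in the current node, so coordinate $k$ contributes at least $-2E$. The other run fires $j$ later, so $p'_j-p_j\ge s_j(t_j)$ and coordinate $j$ contributes at least $3E$. In either case, the contribution so far is at least $E$.

Every other coordinate $j$ is fired in the run of $p$ at a later step, say of energy $E'$. We bound its contribution using~\eqref{e:energy}.
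\begin{itemize}
\item If $j\le m$, then $p_j-p'_j\le s_j(t_j)/\rho$ by~\eqref{e:rung}. The contribution is at least $-3E'\ge-9E/\rho$.
\item If $j>m$ is fired in stage $k$, then either $p'_j\ge p_j$, or the other run fires $j$ earlier in the same stage. By Claim~\ref{c:ladder}, the contribution is at least $-3E'\ge-9E/\rho$.
\item If $j>m$ is fired in a later stage, then by Claim~\ref{c:ladder} the contribution is at least $-3\sigma E'\ge-9E/\rho$.
\end{itemize}
Altogether, $u\cdot(p'-p)\ge E-9dE/\rho>0$. So different schedules give different points, and each of these points is the unique minimizer of a linear function among them. Hence they are in convex position.
\end{proof}

Lemmas~\ref{l:upd} and~\ref{l:lowd} prove Theorem~\ref{t:high}.

\section{Conclusions}\label{s:con}

We showed that the largest convex polygon guaranteed in an $n\times n$ grid has $(2+o(1))\log n$ vertices, and that requiring distinct coordinates does not affect the leading term. In dimension $d$, we showed that the coefficient of $\log^{d-1}n$ is $d^{(1+o(1))d}$.

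Two questions remain open. First, is $g_2(n)=2\log n+O(1)$? Our error term comes from selecting the blocks and from discarding the medium edges. The methods of~\cite{HSS,poly} may help to reduce it. Second, is $g_d(n)=(2(d-1)!+o(1))\log^{d-1}n$ for every $d$? We proved this only for $d=2$. In general, the two bounds in Theorem~\ref{t:high} differ by a factor of $(\log d)^{O(d)}$ for large $d$. The first open case is whether every $n\times n\times n$ grid contains $(4-o(1))\log^2n$ points in convex position.

\end{document}
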